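\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\P{\mathcal{P}}
\def\Ex{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Pr{\mathbb{P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[Almost all graphs in a hereditary property]{A short proof of the structure theorem for almost all graphs in a hereditary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Balogh, Bollob\'as and Morris proved that almost every $n$-vertex graph in a hereditary property $\P$ of colouring number $r$ splits, once $n^{1-\eps}$ vertices are deleted, into $r$ parts, none of which contains a certain fixed bipartite pattern. They deduced that $\P$ has at most $2^{(1-1/r)n^2/2 + n^{2-\eps}}$ members on $n$ labelled vertices.

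We derive both statements from a single entropy inequality. The proof is short, and assumes only Ramsey's theorem, Jensen's inequality and the basic properties of entropy. It uses neither the regularity lemma nor hypergraph containers.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to give a simple proof of the theorem of Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} on the typical members of a hereditary property of graphs. We first recall the setting.

A class $\P$ of finite graphs is a \emph{hereditary property} if every graph isomorphic to an induced subgraph of a member of $\P$ is itself in $\P$. We write $\P_n$ for the set of members of $\P$ with vertex set $[n]$; the function $n \mapsto |\P_n|$ is the \emph{speed} of $\P$. Its study goes back to Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} and Erd\H{o}s, Frankl and R\"odl~\cite{EFR}, who forbade one subgraph, and to Pr\"omel and Steger~\cite{PS}, who forbade one induced subgraph. In general the speed is governed by the following parameter.

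\begin{defn}
For $v \in \{0,1\}^r$, let $\HH(r,v)$ consist of the graphs whose vertex set can be split into $r$ possibly empty sets, the $j$th being a clique if $v_j = 1$ and an independent set if $v_j = 0$. The \emph{colouring number} $\chi_c(\P)$ is the largest $r$ such that $\P$ contains some class $\HH(r,v)$.
\end{defn}

Alekseev~\cite{Alek} and Bollob\'as and Thomason~\cite{BT1,BT2} showed that if $\chi_c(\P) = r$, then $|\P_n| = 2^{(1-1/r+o(1))n^2/2}$. For properties closed under taking all subgraphs, Balogh, Bollob\'as and Simonovits~\cite{BBS} obtained a polynomial saving in the error term. The theorem of~\cite{ABBM} gives such a saving for every hereditary property, and describes the structure of almost all its members. It is the main tool in, for example, the finer results of Norin and Yuditsky~\cite{NY}.

The proof in~\cite{ABBM} is long. It obtains a first partition from Szemer\'edi's regularity lemma and the Erd\H{o}s--Simonovits stability theorem. It then uses Sauer's lemma and a second application of regularity to bound the number of very different neighbourhoods, adjusts the partition, and removes a hierarchy of multipartite universal graphs. The Alekseev--Bollob\'as--Thomason estimate has since been approached through graph limits by Hatami, Janson and Szegedy~\cite{HJS}, and reproved from the container theorems~\cite{BMS,ST} by Falgas-Ravry, O'Connell and Uzzell~\cite{FOU}. We do not know of a second proof of the structure theorem.

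The closest earlier work to ours in method is that of Kozma and Samotij~\cite{KS}. To study the lower tail of the triangle count in $G(n,1/2)$, they reveal all pairs that meet a set of at most $\sqrt{n}$ vertices, and show that the three pairs of a typical triple become almost independent. We use exactly this device (Lemma~\ref{pin}), which is a relative of the pinning lemmas of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}. We combine it with F\"uredi's proof of stability for Tur\'an's theorem~\cite{Fur} (Lemma~\ref{stab}). From~\cite{ABBM} we keep two ideas: a Ramsey argument for universal graphs (Lemma~\ref{ramsey}), and the choice of the exceptional set as a maximal union of disjoint universal graphs, each of which costs linearly many bits (Lemma~\ref{cost}). Our contribution is Theorem~\ref{entropy} below, and the observation that it makes the other steps of~\cite{ABBM} unnecessary. All the lemmas are proved in full.

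\section{Main Results}\label{results}

We need one more definition from~\cite{ABBM}.

\begin{defn}
A \emph{copy of the universal graph $U(k)$} in a graph $G$ is a pair of disjoint sets $X,B \subset V(G)$, with $|X| = 2^k$ and $|B| = k$, such that every subset of $B$ equals $N(x) \cap B$ for some $x \in X$. The edges inside $X$ and inside $B$ are arbitrary. If there is no such pair, then $G$ is \emph{$U(k)$-free}.
\end{defn}

\begin{thm}[Alon, Balogh, Bollob\'as and Morris~\cite{ABBM}]\label{structure}
For every hereditary property $\P$ with $\chi_c(\P) = r \in \N$, there are $k \in \N$ and $\eps,c > 0$ such that the following is true for all large $n$.

All but at most $2^{-cn^{2-\eps}}|\P_n|$ of the graphs $G \in \P_n$ have a vertex partition $(A,S_1,\ldots,S_r)$ in which
\begin{itemize}
\item[$(a)$] $|A| \le n^{1-\eps}$, and
\item[$(b)$] each of $G[S_1],\ldots,G[S_r]$ is $U(k)$-free.
\end{itemize}
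Furthermore,
$$2^{(1-1/r)n^2/2} \; \le \; |\P_n| \; \le \; 2^{(1-1/r)n^2/2 \,+\, n^{2-\eps}}.$$
\end{thm}

The bound on the number of exceptions has the same form as the one in the final counting lemma of~\cite{ABBM}; we comment on the constant $c$ in Section~\ref{questions}. The $U(k)$-free graphs form a hereditary property of colouring number $1$, so the theorem also contains the second main result of~\cite{ABBM}, that at most $2^{n^{2-\eps}}$ graphs on $[n]$ are $U(k)$-free.

We shall deduce Theorem~\ref{structure} from the following inequality. Here $H$ denotes entropy, all logarithms are to base $2$, and parts of a partition may be empty.

\begin{thm}\label{entropy}
For every hereditary property $\P$ with $\chi_c(\P) = r \in \N$, there is $\delta > 0$ such that the following is true for all large $n$. Let $\B \subset \P_n$ be non-empty and closed under relabelling the vertices, and let $G$ be a uniformly random member of $\B$. Then there is a partition $(V_1,\ldots,V_r)$ of $[n]$, determined by $G$, such that $Z = (G[V_1],\ldots,G[V_r])$ satisfies
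$$H(G) + H(Z) \; \le \; \left( 1 - \frac{1}{r} \right) \frac{n^2}{2} \,+\, n^{2-\delta}.$$
\end{thm}

Note that $Z$ records the partition as well as the edges inside its parts.

Section~\ref{tools} lists the standard facts that we use, and Section~\ref{sketch} outlines the argument. Section~\ref{lemmas} contains three elementary lemmas on graphs. Theorems~\ref{entropy} and~\ref{structure} are proved in Sections~\ref{proofentropy} and~\ref{proofstructure} respectively, and Section~\ref{questions} closes with a remark and a question.

\section{Tools}\label{tools}

Call a set of vertices \emph{homogeneous} if it is a clique or an independent set. Ramsey's theorem says that every graph on $4^\ell$ vertices has a homogeneous set of size $\ell$.

We use the following properties of the entropy of random variables with finitely many values (see~\cite[Chapter 2]{CT}).
\begin{itemize}
\item If $X$ takes at most $N$ values then $0 \le H(X) \le \log N$, and $H(X) = \log N$ if $X$ is uniform on $N$ values.
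\item $H(X \mid Y)$ is the average over $y$ of $H(X \mid Y = y)$, and $H(X \mid Y) \le H(X \mid Y')$ whenever $Y'$ is a function of $Y$.
\item The chain rule: $H(X_1,\ldots,X_d \mid Y) = \sum_i H(X_i \mid Y,X_1,\ldots,X_{i-1})$. In particular, the left-hand side is at most $\sum_i H(X_i \mid Y)$.
\end{itemize}
The entropy of a bit with mean $p$ is $h(p) = -p\log p - (1-p)\log(1-p)$. This function is symmetric about $1/2$, increases on $[0,1/2]$, and is $O(\sqrt{p})$. The next lemma is a form of Gibbs' inequality.

\begin{lemma}\label{gibbs}
Let $X$ be a random element of $\{0,1\}^d$, and let $\nu$ be the product measure with the same marginals as $X$. If $\F \subset \{0,1\}^d$ and $\Pr(X \in \F) = 0$, then
$$\sum_{i=1}^d H(X_i) - H(X) \; \ge \; \nu(\F).$$
\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of $X$. Since $\nu$ is a product measure with the same marginals, $\sum_i H(X_i) = -\Ex \log \nu(X)$. Hence, by Jensen's inequality,
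$$H(X) - \sum_i H(X_i) \,=\, \Ex \log \frac{\nu(X)}{\mu(X)} \,\le\, \log \sum_{x \,:\, \mu(x) > 0} \nu(x) \,\le\, \log\big( 1 - \nu(\F) \big) \,\le\, -\nu(\F). \qedhere$$
\end{proof}

From now on we fix $\P$ with $\chi_c(\P) = r$, assume that $n$ is large in terms of $\P$, and put $T = (1-1/r)n^2/2$. Given a partition $(V_1,\ldots,V_r)$ of $[n]$, a \emph{cross pair} is a pair of vertices in different parts. The number of cross pairs is
\begin{equation}\label{cross}
\sum_{i<j} |V_i||V_j| \; = \; T - \frac{1}{2} \sum_{i} \Big( |V_i| - \frac{n}{r} \Big)^2 \; \le \; T.
\end{equation}

\section{Sketch of the proof}\label{sketch}

Let $G$ be as in Theorem~\ref{entropy}, and reveal all pairs that meet a set of $O(\sqrt{n})$ vertices. This costs only $O(n^{3/2})$ bits, and it leaves the pairs inside any bounded set almost independent. Call a pair \emph{grey} if its conditional probability of being an edge is not very close to $0$ or $1$. A large complete $(r+1)$-partite graph of grey pairs could be filled in to form a graph outside $\P$, so there are few of these, and therefore few grey copies of $K_{r+1}$. F\"uredi's argument now gives a partition for which the number of grey pairs, plus the number of grey pairs inside the parts, is at most about $T$. Up to small errors, these two numbers bound $H(G)$ and $H(Z)$. This proves Theorem~\ref{entropy}.

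For Theorem~\ref{structure}, take $\B$ to be the set of graphs in $\P_n$ that lack the required partition. The parts $V_i$ must then contain many disjoint copies of $U(k)$. Each copy constrains the cross pairs, and so $H(G \mid Z) \le T - \Omega(n^{2-\eps})$. Adding this to the inequality of Theorem~\ref{entropy} gives $2H(G) \le 2T - \Omega(n^{2-\eps})$, so $\B$ is small.

\section{Three lemmas on graphs}\label{lemmas}

\begin{defn}
A list of vertex-disjoint graphs is \emph{unsafe} if one can add edges between different members of the list so as to obtain a graph that is not in $\P$.
\end{defn}

As $\P$ is hereditary, a list is unsafe whenever some induced subgraphs of its members form an unsafe list. For each $v \in \{0,1\}^{r+1}$ choose a graph in $\HH(r+1,v) \setminus \P$, and let $\ell$ be the largest order of these graphs. Then
\begin{equation}\label{unsafe}
\text{any $r+1$ disjoint graphs of order $\ell$, each complete or empty, form an unsafe list.}
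\end{equation}
We fix the constants
$$R = 4^\ell, \qquad K = (r+1)R \qquad \text{and} \qquad k = 4^{\ell 2^R}.$$

\begin{lemma}\label{ramsey}
A list of vertex-disjoint graphs is unsafe if it consists of either
\begin{itemize}
\item[$(a)$] $r+1$ graphs of order $R$, or
\item[$(b)$] one graph containing a copy of $U(k)$, and $r-1$ graphs of order $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Every graph of order $R$ has a homogeneous $\ell$-set, so $(a)$ follows from~\eqref{unsafe}.

For $(b)$, let $(X,B)$ be the copy of $U(k)$. By Ramsey's theorem, $B$ has a homogeneous subset $B'$ of size $\ell 2^R$. Label its vertices $b_{S,i}$, where $S \subset [R]$ and $i \in [\ell]$. For each $j \in [R]$, let $x_j \in X$ be the vertex whose neighbourhood in $B$ is $\{ b_{S,i} : j \in S \}$. These $R$ vertices are distinct, so they include a homogeneous $\ell$-set $W_0$. Every subset of $W_0$ is the neighbourhood in $W_0$ of at least $\ell$ vertices of $B'$. Thus any prescribed bipartite graph between $W_0$ and a set of $\ell$ further vertices is realized by some $\ell$-set $W_1 \subset B'$.

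Choose homogeneous $\ell$-sets $W_2,\ldots,W_r$ in the other graphs. Whether $W_1$ is a clique or an independent set depends only on $B'$, so~\eqref{unsafe} prescribes edges between $r+1$ sets of these kinds that give a graph outside $\P$. Choose $W_1$ to realize the prescribed edges to $W_0$. All the other prescribed edges join different members of the list, so we are free to add them.
\end{proof}

Write $t(F,\Gamma)$ for the probability that a uniformly random map $V(F) \to V(\Gamma)$ is a homomorphism, that is, sends edges to edges. Let $K_{r+1}(R)$ be the complete $(r+1)$-partite graph with classes of size $R$; it has $K$ vertices. The following inequality is standard.

\begin{lemma}\label{blowup}
Every graph $\Gamma$ satisfies $t\big( K_{r+1}(R),\Gamma \big) \ge t(K_{r+1},\Gamma)^{R^{r+1}}$.
\end{lemma}

\begin{proof}
Let $F'$ be obtained from a graph $F$ by replacing a vertex $x$ with $R$ non-adjacent twins. Let $\xi$ be the conditional probability that a random map $V(F) \to V(\Gamma)$ is a homomorphism, given the images of all vertices other than $x$. Then $t(F',\Gamma) = \Ex[\xi^R] \ge (\Ex\,\xi)^R = t(F,\Gamma)^R$. Apply this to each vertex of $K_{r+1}$ in turn.
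\end{proof}

The last lemma is F\"uredi's theorem~\cite{Fur}, with an allowance for a few cliques. A sharper result of this kind was proved by Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh~\cite{BBCLMS}. An \emph{ordered $d$-clique} is a sequence of $d$ pairwise adjacent vertices.

\begin{lemma}\label{stab}
Let $d \in \N$ and $0 \le s \le n$. If a graph $\Gamma$ has at most $n$ vertices and at most $s^{d+1}$ ordered $(d+1)$-cliques, then it has a vertex partition $(V_1,\ldots,V_d)$ with
$$e(\Gamma) + \sum_{i} e\big( \Gamma[V_i] \big) \; \le \; \sum_{i<j} |V_i||V_j| \,+\, dsn.$$
\end{lemma}

\begin{proof}
We use induction on $d$. If $d = 1$ then the left-hand side is $2e(\Gamma) \le s^2 \le sn$. Let $d \ge 2$, and call a vertex \emph{heavy} if its neighbourhood contains more than $s^d$ ordered $d$-cliques. There are at most $s$ heavy vertices. If every vertex is heavy, then $2e(\Gamma) \le s^2 \le sn$ and any partition will do.

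Otherwise, let $N$ be the neighbourhood of a vertex that has the largest degree among those that are not heavy, and put $V_1 = V(\Gamma) \setminus N$. Summing degrees over $V_1$ gives
$$2e\big( \Gamma[V_1] \big) + e(V_1,N) \; \le \; |V_1||N| + sn.$$
Since $\Gamma[N]$ has at most $s^d$ ordered $d$-cliques, the induction hypothesis gives a partition $(V_2,\ldots,V_d)$ of $N$ with
$$e\big( \Gamma[N] \big) + \sum_{i \ge 2} e\big( \Gamma[V_i] \big) \; \le \; \sum_{2 \le i<j} |V_i||V_j| + (d-1)sn.$$
The sum of these two inequalities is the one required.
\end{proof}

\section{Proof of Theorem~\ref{entropy}}\label{proofentropy}

Let $G$ be as in Theorem~\ref{entropy}. For a pair $e \subset [n]$, let $G_e$ be the indicator that $e$ is an edge of $G$. For $J \subset [n]$, let $Y_J = (G_e : e \cap J \ne \emptyset)$. We begin with the conditioning step of Kozma and Samotij~\cite[Sections 2.1 and 3]{KS}.

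\begin{lemma}\label{pin}
There is an integer $0 \le m \le K\sqrt{n}$ such that $Y = Y_{[m]}$ satisfies
$$\sum_{e \subset W} H(G_e \mid Y) \,-\, H\big( G[W] \mid Y \big) \; \le \; \frac{K^2}{\sqrt{n}}$$
for every set $W \subset [n] \setminus [m]$ of size $K$.
\end{lemma}

\begin{proof}
The distribution of $G$ is invariant under permutations of $[n]$. So, if the pair $e$ is disjoint from $J$, then $H(G_e \mid Y_J)$ depends only on $|J|$; call it $f(|J|)$. The function $f$ is non-increasing and takes values in $[0,1]$. Hence, with $M = \lfloor \sqrt{n} \rfloor$, some $m \in \{0,K,\ldots,(M-1)K\}$ satisfies $f(m) - f(m+K) \le 1/M$.

Let $e$ be a pair in $W$, and put $J = [m] \cup (W \setminus e)$. Every other pair in $W$ meets $J$, so $Y_J$ determines both $Y$ and all the $G_{e'}$ with $e' \subset W$ and $e' \ne e$. When $H(G[W] \mid Y)$ is expanded by the chain rule, the term belonging to $e$ is therefore at least
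$$H(G_e \mid Y_J) \; = \; f(m+K-2) \; \ge \; f(m) - \frac{1}{M} \; = \; H(G_e \mid Y) - \frac{1}{M}.$$
Sum over $e$, and note that $\binom{K}{2}/M \le K^2/\sqrt{n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Take $m$ and $Y$ from Lemma~\ref{pin}, and put $\eta = n^{-1/(2K^2)}$. Call a pair $e$ \emph{grey} if
$$\eta \; \le \; \Pr(G_e = 1 \mid Y) \; \le \; 1 - \eta,$$
and let $\Gamma$ be the graph of grey pairs on $[n]$. Thus $\Gamma$ is a function of $Y$, and the vertices of $[m]$ are isolated in $\Gamma$.

\begin{claim}
$\Ex\, t\big( K_{r+1}(R),\Gamma \big) \le 2K^2 n^{-1/4}$.
\end{claim}

\begin{proof}[Proof of claim]
Consider the maps $\phi$ from the vertices of $K_{r+1}(R)$ to $[n]$. A proportion at most $K^2/n$ of them are not injective, and those whose image meets $[m]$ are never homomorphisms into $\Gamma$. So it is enough to fix an injective $\phi$ with image $W \subset [n] \setminus [m]$, and show that it is a homomorphism with probability at most $K^2 n^{-1/4}$.

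Condition on $Y = y$. Let $\nu$ be the product measure on graphs on $W$ that has the same marginals as $G[W]$, and let $\F$ be the set of graphs on $W$ that are not in $\P$. Since $\P$ is hereditary, $G[W]$ is never in $\F$.

Suppose that $\phi$ is a homomorphism into $\Gamma$. Then $W$ splits into $r+1$ classes of size $R$, and all pairs between different classes are grey. Sample from $\nu$, starting with the pairs inside the classes. Whatever the outcome, Lemma~\ref{ramsey}$(a)$ provides a choice for the remaining pairs that gives a member of $\F$, and this choice has probability at least $\eta^{K^2/2} = n^{-1/4}$. Hence $\nu(\F) \ge n^{-1/4}$, and Lemma~\ref{gibbs} gives
$$\sum_{e \subset W} H(G_e \mid Y = y) \,-\, H\big( G[W] \mid Y = y \big) \; \ge \; n^{-1/4}.$$
The left-hand side is non-negative for every $y$, and its average is at most $K^2 n^{-1/2}$, by Lemma~\ref{pin}. So $\phi$ is a homomorphism with probability at most $K^2 n^{-1/4}$.
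\end{proof}

Define $\theta \in [0,1]$ by $\theta^{r+1} = t(K_{r+1},\Gamma)$, so that $\Gamma$ has $(\theta n)^{r+1}$ ordered $(r+1)$-cliques. Put $L = (r+1)R^{r+1}$. By Jensen's inequality, Lemma~\ref{blowup} and the claim,
\begin{equation}\label{theta}
(\Ex\,\theta)^L \; \le \; \Ex\big[ \theta^L \big] \; \le \; \Ex\, t\big( K_{r+1}(R),\Gamma \big) \; \le \; 2K^2 n^{-1/4}.
\end{equation}
For each value of $Y$, apply Lemma~\ref{stab} to $\Gamma$ with $d = r$ and $s = \theta n$. By~\eqref{cross}, we obtain a partition $(V_1,\ldots,V_r)$ of $[n]$, depending only on $Y$, with
\begin{equation}\label{furedi}
e(\Gamma) + \sum_i e\big( \Gamma[V_i] \big) \; \le \; T + r\theta n^2.
\end{equation}

Let $Z = (G[V_1],\ldots,G[V_r])$. Given $Y = y$, the partition is known, a grey pair has entropy at most $1$, and any other pair has entropy at most $h(\eta)$. Therefore
\begin{align*}
H(G) & \; \le \; H(Y) + H(G \mid Y) \; \le \; H(Y) + \Ex\, e(\Gamma) + \tbinom{n}{2} h(\eta),\\
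H(Z) & \; \le \; H(Y) + H(Z \mid Y) \; \le \; H(Y) + \Ex \sum_i e\big( \Gamma[V_i] \big) + \tbinom{n}{2} h(\eta).
\end{align*}
Adding these, and using~\eqref{furedi} and $H(Y) \le mn \le Kn^{3/2}$, we get
$$H(G) + H(Z) \; \le \; T + 2Kn^{3/2} + n^2 h(\eta) + rn^2\, \Ex\,\theta.$$
Here $h(\eta) = O(n^{-1/(4K^2)})$, and $\Ex\,\theta = O(n^{-1/(4L)})$ by~\eqref{theta}. Both $K^2$ and $L$ are at most $K^{r+1}$, so the theorem holds with $\delta = 1/(5K^{r+1})$.
\end{proof}

\section{Proof of Theorem~\ref{structure}}\label{proofstructure}

Let $k$ be as in Section~\ref{lemmas}, and put $\eps = \delta/2$. Call a graph in $\P_n$ \emph{bad} if it has no partition satisfying conditions $(a)$ and $(b)$ of Theorem~\ref{structure}. We first show that few bad graphs can share the same value of $Z$.

\begin{lemma}\label{cost}
There is $\lambda = \lambda(\P) > 0$ such that, for every partition $(V_1,\ldots,V_r)$ of $[n]$ and all graphs $G_1,\ldots,G_r$ on its parts, at most $2^{T - \lambda n^{2-\eps}}$ bad graphs $G$ satisfy $G[V_i] = G_i$ for every $i \in [r]$.
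\end{lemma}

\begin{proof}
If $r = 1$, then Lemma~\ref{ramsey}$(b)$ says that every graph in $\P$ is $U(k)$-free, so there are no bad graphs. Let $r \ge 2$. We may assume that some bad graph extends $G_1,\ldots,G_r$. We may also assume that every part has size at least $n/(2r)$, since otherwise~\eqref{cross} shows that there are at most $T - n^2/(8r^2)$ cross pairs.

Take a maximal family of vertex-disjoint copies of $U(k)$, each lying in one of the graphs $G_i$, and let $A$ be the set of vertices covered. Each $G_i - A$ is $U(k)$-free, so badness forces $|A| > n^{1-\eps}$. Writing $u = 2^k + k$, we find that some part, say $V_1$, contains $s = \lceil n^{1-\eps}/(ru) \rceil$ of the copies. Let their vertex sets be $U_1,\ldots,U_s$.

Put $q = \lfloor n/(4rR) \rfloor$, so that $rs \le q$. For $2 \le j \le r$, choose disjoint $R$-sets $W^{(j)}_1,\ldots,W^{(j)}_{2q}$ in $V_j$. For each $(x,y) \in [s] \times [q]$, consider the list
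$$\Big( U_x, \; W^{(2)}_{y+2x}, \; W^{(3)}_{y+3x}, \; \ldots, \; W^{(r)}_{y+rx} \Big).$$
Any two entries of this list determine $(x,y)$. Hence no cross pair is spanned by two different lists.

Now make each cross pair an edge with probability $1/2$, independently. A list spans at most $D = (u + rR)^2$ cross pairs, and the graphs induced on its entries form an unsafe list, by Lemma~\ref{ramsey}$(b)$. So its union induces a graph outside $\P$ with probability at least $2^{-D}$, and these $sq$ events are independent. By~\eqref{cross}, the number of extensions of $G_1,\ldots,G_r$ that lie in $\P$ is therefore at most
$$2^T \big( 1 - 2^{-D} \big)^{sq} \; \le \; 2^{T - 2^{-D}sq}.$$
Since $sq \ge n^{2-\eps}/(5r^2uR)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Theorem~\ref{entropy}, applied with $\B = \P_n$, gives $\log|\P_n| = H(G) \le T + n^{2-\delta}$. This proves the upper bound on the speed.

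The lower bound is trivial if $r = 1$, so let $r \ge 2$. Fix $v$ with $\HH(r,v) \subset \P$, and a partition $(V_1,\ldots,V_r)$ of $[n]$ into parts as equal as possible. Given $x \in V_1$, move $x$ to $V_2$. By~\eqref{cross}, the new partition has at least $T - 2r$ cross pairs, so it witnesses at least $2^{T-2r}$ members of $\HH(r,v)$. In at least half of them, $x$ has two or more neighbours and two or more non-neighbours in $V_1$. No other vertex of $V_1$ has this property, since $V_1 \setminus \{x\}$ is homogeneous, so different choices of $x$ give different graphs. Hence $|\P_n| \ge \lfloor n/r \rfloor 2^{T-2r-1} \ge 2^T$.

Finally, let $\B$ be the set of bad graphs. It is closed under relabelling, and we may assume that it is non-empty. Take $G$ and $Z$ from Theorem~\ref{entropy}. Lemma~\ref{cost} gives $H(G \mid Z) \le T - \lambda n^{2-\eps}$. As $Z$ is a function of $G$, we have $H(G) = H(Z) + H(G \mid Z)$, and so
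$$2\log|\B| \; = \; H(G) + H(Z) + H(G \mid Z) \; \le \; 2T + n^{2-\delta} - \lambda n^{2-\eps}.$$
Since $\eps < \delta$ and $2^T \le |\P_n|$, it follows that $|\B| \le 2^{-cn^{2-\eps}}|\P_n|$ with $c = \lambda/3$.
\end{proof}

\section{A remark and a question}\label{questions}

\begin{rmk}
A comment in~\cite{ABBM} states the proportion of exceptions as $2^{-n^{2-\eps}}$. Theorem~\ref{structure} gives $2^{-n^{2-\eps'}}$ for every $\eps' > \eps$, and the two exponents cannot in general be taken equal.

To see this, let $\P$ be the class of triangle-free graphs, so that $r = 2$ and $|\P_n| = 2^{n^2/4 + O(n)}$ by~\cite{EKR}. Fix any $k \in \N$ and $0 < \eps < 1$, and put $a = n^{1-\eps}$. Split $[n]$ into five cyclically ordered classes. The first two have size $\lceil 3a/2 \rceil$, and the other three share the remaining vertices in the ratio $1:2:1$, up to rounding. There are $n^2/4 - (3/4 + o(1))an$ pairs between consecutive classes, and every graph made of such pairs is triangle-free. Choose one uniformly at random, and let $b = \lceil a/4 \rceil$.

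Two given $b$-sets in consecutive classes span no copy of $U(k)$ with probability $2^{-\Omega(b^2)}$, as one sees by cutting them into blocks of size $2^k$. There are at most $n^{2b}$ choices of two such sets, so with high probability every choice spans a copy. Now, in any partition $(A,S_1,S_2)$ with $|A| \le a$, each class has at least $b$ vertices in $S_1$ or at least $b$ in $S_2$. Five is odd, so two consecutive classes have $b$ vertices in the same $S_j$, which then contains a copy of $U(k)$. The proportion of exceptions is thus at least $2^{-(3/4 + o(1))n^{2-\eps}}$.
\end{rmk}

Our proof gives $\eps = \frac{1}{10}\big( (r+1)4^\ell \big)^{-(r+1)}$, where $\ell$ bounds the order of one forbidden graph from each class $\HH(r+1,v)$. We have not tried to optimize this value.

\begin{qu}
How does the largest admissible $\eps$ in Theorem~\ref{structure} depend on $r$ and $\ell$?
\end{qu}

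\end{document}
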